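\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Rapid decay for Kac type forms of quantum $SU(3)$}
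\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove rapid decay for the dual of every compact quantum group of Kac type that is monoidally equivalent to a product of $q$-deformations of $SU(2)$ and $SU(3)$.
In the case of $SU_q(3)$ these duals have property (T), and examples arise from equiangular lines.
The result provides for them the first of the two steps in Lafforgue's approach to the Baum--Connes conjecture.
We deduce that their reduced C*-algebras are selfless, and hence have stable rank one and strict comparison.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Haagerup~\cite{Haagerup} found that the operator norm of an element in the group algebra of a free group is bounded by its $\ell^2$-norm times a polynomial in the radius of its support.
This property, called rapid decay~\cite{Jolissaint}, is much harder to verify in higher rank.
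It was established for groups acting geometrically on $\widetilde A_2$-buildings by Ramagge, Robertson and Steger~\cite{RRS}, and for cocompact lattices in $SL_3(\mathbb{R})$ and $SL_3(\bC)$ by Lafforgue~\cite{LafforgueRD}.
Combined with Banach $KK$-theory~\cite{LafforgueKK}, these theorems gave the first infinite discrete groups with property (T) that satisfy the Baum--Connes conjecture.

Property (T) is also a basic obstacle for the quantum analogue of the conjecture, formulated in the framework of~\cite{MeyerNest}.
Voigt~\cite{Voigt} proved the strong conjecture for the duals of all quantum groups monoidally equivalent to $SU_q(2)$, by a homotopy that is equivariant for the quantum double.
Kitamura~\cite{Kitamura} recast this approach in terms of actions of $G\times G^{\mathrm{op}}$, and pointed out that it breaks down in higher rank, where the double has property (T)~\cite{Arano}.
For the amenable dual of $SU_q(3)$ the conjecture still holds with trivial coefficients~\cite{VoigtYuncken}.
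The situation changes for a \emph{Kac type form} of $SU_q(3)$, by which we mean a compact quantum group $G$ of Kac type that is monoidally equivalent to $SU_q(3)$, where $0<q<1$.
Then $\wh G$ itself has property (T), and it plays the role of a cocompact lattice in $SL_3(\bC)$.
It is natural to ask whether Lafforgue's approach can be started for $\wh G$.

The first result in this article is that $\wh G$ has rapid decay in the sense of Vergnioux~\cite{Vergnioux}.
More precisely, every linear combination $a$ of matrix coefficients of the irreducible representation with highest weight $k\omega_1+l\omega_2$ satisfies
\[
\|a\|_{C^r(G)}\le C\,(1+k+l)^{7}\,\|a\|_{L^2(G)},
\]
where $C$ does not depend on $G$.
We prove the corresponding statement for all products of $q$-deformations of $SU(2)$ and $SU(3)$, whether or not $G$ splits as a product.
See Theorem~\ref{thm:RD}, and compare~\cite{Chatterji} for lattices.
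Rapid decay was known for unimodular discrete quantum groups of polynomial growth and unimodular free quantum groups~\cite{Vergnioux}, for duals of tracial quantum automorphism groups~\cite{Brannan}, and for certain bicrossed products~\cite{FimaWang}.
As far as we know, the present examples are the first with both rapid decay and property (T) that are not built from a discrete group with these properties.

The outline of the proof comes from~\cite{RRS}: one reduces a triangle to an equilateral one and then doubles it.
There is no building here, and matrix coefficients cannot be replaced by their absolute values.
We therefore work in the linking algebra of~\cite{BDV}.
The reduction becomes a straightening law for Cartan products with uniformly bounded coefficients, and the doubling becomes the C*-identity.

The second result is that $C^r(G)$ is selfless in the sense of Robert~\cite{Robert} for every Kac type form of $SU_q(3)$ (Theorem~\ref{thm:selfless}).
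In particular, it has stable rank one and strict comparison.
The idea of obtaining selflessness from moment estimates and rapid decay is due to~\cite{AGKP}.
We apply it to Gaussian random matrix coefficients, estimating crossing pairings in the spirit of~\cite{BBvH}.

The existence of Kac type forms of $SU_q(3)$ was raised as a problem in~\cite{VaesValvekens}.
To show that our theorems have content, we include a construction from Weyl--Heisenberg covariant equiangular lines, and verify one example by hand.

We do not prove the Baum--Connes conjecture for these quantum groups.
Our theorem reduces it to a statement about a Sobolev algebra (Corollary~\ref{cor:K}), but we have no quantum version of the second, Banach algebraic step.
Our proof also does not cover type $B_2$, where the quantum automorphism group of the Higman--Sims graph gives an example with property (T)~\cite{KuperbergHS,SchmidtYamashita}.

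The article is arranged as follows.
Section~\ref{sec:prelim} fixes conventions and recalls the linking algebra.
Section~\ref{sec:cartan} contains the straightening law, and Section~\ref{sec:RD} the proof of rapid decay.
Selflessness is proved in Section~\ref{sec:selfless}.
Section~\ref{sec:examples} gives the examples and discusses $K$-theory.

\section{Preliminaries}\label{sec:prelim}

Tensor products of C*-algebras are spatial, and representations of compact quantum groups are unitary and finite dimensional.
For a compact quantum group $G$ we write $\cO(G)$ for the algebra of matrix coefficients, $h$ for the Haar state, and $C^r(G)$ for the reduced C*-algebra.
The norm of $C^r(G)$ is $\|\cdot\|$, and $\|a\|_2=h(a^*a)^{1/2}$.
Our general reference is~\cite{NT}.

\subsection{The $q$-deformations}

Throughout, $K_q$ is a product of $r$ quantum groups of the form $SU_q(3)$ and $s$ of the form $SU_q(2)$.
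The parameters lie in $(0,1)$ and may differ between factors.
The letter $C$ denotes a constant that may change from line to line.
Until the end of Section~\ref{sec:RD} it depends only on $r$, $s$ and an upper bound $q_0<1$ for the parameters.

We describe representations by the usual operators $E_i=F_i^*$ and $k_i>0$, with
\[
\Delta(k_i)=k_i\otimes k_i,\qquad \Delta(F_i)=F_i\otimes k_i^{-1}+k_i\otimes F_i .
\]
Here $k_i$ acts by $q^{1/2}$ and $q^{-1/2}$ on the upper and lower vector of a doublet.
For a dominant weight $\lambda=\sum a_j\omega_j$, let $V_\lambda$ be the irreducible representation, $v_\lambda$ a unit highest weight vector, and $d_\lambda$ the quantum dimension.
Let $\bar\lambda$ be the highest weight of the conjugate, and put $|\lambda|=\sum a_j$.
This is the word length with respect to the fundamental representations.

For a representation $X$ with conjugate $\bar X$, a standard solution of the conjugate equations has the form
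\[
R_X=\sum_\eta Q^{1/2}\eta\otimes\bar\eta\in X\otimes\bar X .
\]
Here $\eta$ runs over an orthonormal basis of weight vectors, and $\eta\mapsto\bar\eta$ is an antiunitary that reverses weights.
The operator $Q$ acts on vectors of weight $\mu$ by a number $Q_\mu>0$ independent of $X$, and $Q_{\mu+\nu}=Q_\mu Q_\nu$.
For dominant $\lambda\neq0$ we have $Q_\lambda=Q_{\bar\lambda}>1$.
Weyl's dimension formula gives
\begin{equation}\label{eq:dim}
d_\lambda\le C\,Q_\lambda,\qquad \dim V_\lambda\le(1+|\lambda|)^{3r+s}.
\end{equation}

\subsection{Kac type forms and linking algebras}\label{ssec:link}

A compact quantum group $G$ monoidally equivalent to $K_q$ is given by a unitary fiber functor $F$ on $\Rep(K_q)$.
We identify $F(X\otimes Y)$ with $F(X)\otimes F(Y)$ and write $w^X\in\cB(F(X))\otimes\cO(G)$ for the corresponding representations of $G$.
From now on $G$ is of Kac type, that is, $\dim F(V_\lambda)=d_\lambda$ for all $\lambda$.
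Then
\[
F(R_X)=\sum_i\xi_i\otimes\bar\xi_i
\]
for an orthonormal basis $(\xi_i)$ of $F(X)$ and an antiunitary $\xi\mapsto\bar\xi$ from $F(X)$ onto $F(\bar X)$.

\begin{df}
An \emph{$F$-system} in a unital C*-algebra $A$ is a family of unitaries $u_X\in\cB(X,F(X))\otimes A$ such that $u_{\one}=1$,
\[
u_{X\otimes Y}=(u_X)_{13}(u_Y)_{23},\quad\text{and}\quad (F(T)\otimes1)u_X=u_Y(T\otimes1)
\]
for every morphism $T\colon X\to Y$.
For $\xi\in F(X)$ and $\eta\in X$ we put $u(\xi,\eta)=(\xi^*\otimes1)u_X(\eta\otimes1)\in A$.
\end{df}

In terms of coefficients, the definition says
\begin{equation}\label{eq:mult}
u(\xi,\eta)u(\xi',\eta')=u(\xi\otimes\xi',\eta\otimes\eta'),\qquad u(\xi,T\eta)=u(F(T)^*\xi,\eta).
\end{equation}
Taking $T=R_X$ gives $(u_{\bar X})_{23}(R_X\otimes 1)=(u_X^*)_{13}(F(R_X)\otimes 1)$.
For $\eta$ of weight $\mu$, this reads
\begin{equation}\label{eq:star}
u(\xi,\eta)^*=Q_\mu^{1/2}\,u(\bar\xi,\bar\eta).
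\end{equation}
Unitarity of $u_X$ and $u_{\bar X}$ then gives
\begin{equation}\label{eq:rowcol}
\sum_iu(\xi_i,\eta)^*u(\xi_i,\eta)=\|\eta\|^2,\qquad
\sum_iu(\xi_i,\eta)u(\xi_i,\eta)^*=Q_\mu\|\eta\|^2 .
\end{equation}

By~\cite{BDV}, there is an $F$-system in a C*-algebra $A$, the \emph{linking algebra}, with the following properties.
The coefficients of the $u_{V_\lambda}$ in orthonormal bases form a basis of a dense $*$-subalgebra $\cA$.
There is a faithful state $\varphi$ that vanishes on these coefficients for $\lambda\ne0$.
The maximal torus of $K_q$ acts on $\cA$ by $\beta_\tau(u(\xi,\eta))=u(\xi,\tau\eta)$.
The orthogonality relations, which follow from \eqref{eq:mult} and \eqref{eq:star}, show that
\begin{equation}\label{eq:KMS}
\varphi(aa^*)=Q_\mu\,\varphi(a^*a)\qquad\text{if $a\in\cA$ has weight $\mu$ for $\beta$.}
\end{equation}

\subsection{Rapid decay}

Let $\cO_\lambda\subset\cO(G)$ be the span of the coefficients of $w^{V_\lambda}$, and let $\cO_{\le k}=\sum_{|\lambda|\le k}\cO_\lambda$.
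We have $\cO_{\le k}\cO_{\le l}\subset\cO_{\le k+l}$.
Following~\cite{Vergnioux}, we say that $\wh G$ has \emph{rapid decay} if there is a polynomial $P$ such that
\begin{equation}\label{eq:RD}
\|a\|\le P(k)\|a\|_2\qquad\text{for all $k$ and all $a\in\cO_{\le k}$.}
\end{equation}
It is shown there that this can only happen in the Kac case.

\section{Straightening Cartan products}\label{sec:cartan}

This section concerns $K_q$ alone.
Let $m\colon V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$ be the morphism with $m(v_\lambda\otimes v_\mu)=v_{\lambda+\mu}$.
It is a coisometry, and it makes $\bigoplus_\lambda V_\lambda$ an associative graded algebra.
We write $\eta\eta'=m(\eta\otimes\eta')$.
This algebra is the tensor product of the corresponding algebras for the simple factors.

For a factor $SU_q(3)$ we take orthonormal bases $e_1,e_2,e_3$ of $V_{\omega_1}$ and $f_1,f_2,f_3$ of $V_{\omega_2}$, where
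\[
e_1=v_{\omega_1},\quad e_2=F_1e_1,\quad e_3=F_2e_2,\qquad
f_1=v_{\omega_2},\quad f_2=F_2f_1,\quad f_3=F_1f_2 .
\]
The vector
\begin{equation}\label{eq:singlet}
q^{-1}e_1\otimes f_3-e_2\otimes f_2+q\,e_3\otimes f_1
\end{equation}
is invariant, and so is the vector obtained by interchanging $e$ and $f$.
Thus $Q=\operatorname{diag}(q^{-2},1,q^2)$ in both bases.
For a factor $SU_q(2)$ we take the analogous basis $g_1,g_2$ of the fundamental representation.

\begin{lem}\label{lem:relations}
The following relations hold within each factor.
\begin{enumerate}
\item $e_ie_j=q\,e_je_i$, $f_if_j=q\,f_jf_i$ and $g_ig_j=q\,g_jg_i$ for $i<j$.
\item $e_if_j=f_je_i$ for $i+j\ne4$.
\item $e_1f_3=q\,f_3e_1$ and $e_2f_2=f_3e_1+q\,e_3f_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $e_1\otimes e_2-q\,e_2\otimes e_1$ is a highest weight vector of weight different from $2\omega_1$, so $m$ kills it.
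Applying $F_2$ and then $F_1$ gives the other relations among the $e_i$.
The same argument applies to $f$ and $g$.

For (2), apply $F_1$, $F_2$, $F_1^2F_2$, $F_2^2F_1$ and $F_2F_1^2F_2$ to the identity $e_1f_1=f_1e_1$.

For (3), the vanishing of $m$ on \eqref{eq:singlet} and the identity $F_1(e_1f_2)=F_1(f_2e_1)$ give
\[
e_1f_3=q\,e_2f_2-q^2e_3f_1,\qquad e_2f_2+q\,e_1f_3=f_3e_1+q\,f_2e_2 .
\]
The same two equations hold with $e$ and $f$ interchanged.
Eliminating $e_1f_3$ and $f_1e_3$, we obtain
\[
(1+q^2)e_2f_2-q\,f_2e_2=f_3e_1+q^3e_3f_1,\qquad
(1+q^2)f_2e_2-q\,e_2f_2=e_3f_1+q^3f_3e_1 .
\]
The unique solution is $e_2f_2=f_3e_1+q\,e_3f_1$ and $f_2e_2=e_3f_1+q\,f_3e_1$.
Substituting back gives $e_1f_3=q\,f_3e_1$.
\end{proof}

We call the monomials $e_3^ie_2^je_1^k$, $f_3^if_2^jf_1^k$ and $g_2^ig_1^j$ \emph{sorted}.
They have norm at most $1$.
Since the weight spaces of $V_{a\omega_j}$ are one-dimensional, the next lemma shows that they form orthogonal bases of these representations.

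\begin{lem}\label{lem:sorted}
A sorted monomial has norm at least $c_q=\prod_{l\ge1}(1-q^{2l})>0$.
\end{lem}

\begin{proof}
Consider $\eta=e_3^ie_2^je_1^k$; the other cases are the same.
The rearrangements of the corresponding elementary tensor form an orthonormal basis of a weight space of $V_{\omega_1}^{\otimes(i+j+k)}$.
On this space $m^*m$ is a projection of rank one.
By Lemma~\ref{lem:relations}(1), $m$ sends a rearrangement with $l$ inversions to $q^l\eta$.
Taking the trace of $m^*m$ gives
\[
1=\|\eta\|^2\,\frac{(i+j+k)!_q}{i!_q\,j!_q\,k!_q},\qquad\text{where } i!_q=\prod_{l=1}^i(1-q^{2l}).
\]
The fraction is at most $c_q^{-2}$.
\end{proof}

\begin{df}
We call the letters $e_1,f_1,g_1$ \emph{high}, the letters $e_3,f_3,g_2$ \emph{low}, and the letters $e_2,f_2$ \emph{middle}.
A \emph{normal monomial} is a product $\eta_-\eta_0\eta_+$, where $\eta_-$, $\eta_0$ and $\eta_+$ are products of low, middle and high letters respectively, and no factor of $K_q$ contributes both $e_2$ and $f_2$ to $\eta_0$.
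\end{df}

\begin{prop}\label{prop:normal}
Every unit weight vector of $V_\lambda$ is a linear combination of normal monomials of the same degree and weight, with coefficients whose absolute values add up to at most $C(1+|\lambda|)^r$.
\end{prop}

\begin{proof}
Write $\lambda=\sum a_j\omega_j$.
Lift the vector isometrically to $\bigotimes_jV_{a_j\omega_j}$ by $m^*$, and expand it in tensor products of sorted monomials.
In a factor $SU_q(3)$, the weight and the $e$-monomial determine the $f$-monomial.
Hence there are at most $(1+|\lambda|)^{2r}$ terms.
By Lemma~\ref{lem:sorted} and the Cauchy--Schwarz inequality, the coefficients have $\ell^1$-norm at most $C(1+|\lambda|)^r$.

It remains to rewrite a product of two sorted monomials in one factor $SU_q(3)$ at a bounded cost.
By Lemma~\ref{lem:relations},
\[
(e_3^ie_2^je_1^k)(f_3^{i'}f_2^{j'}f_1^{k'})=q^{ki'}\,e_3^if_3^{i'}\,(e_2^jf_2^{j'})\,e_1^kf_1^{k'} ,
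\]
and for $j,j'\ge1$,
\[
e_2^jf_2^{j'}=f_3\,(e_2^{j-1}f_2^{j'-1})\,e_1+q^{j+j'-1}\,e_3\,(e_2^{j-1}f_2^{j'-1})\,f_1 .
\]
Apply the last identity $\min(j,j')$ times.
The result is a combination of normal monomials.
The exponents $j+j'-1,\ j+j'-3,\dots$ are distinct positive integers, so the coefficients have $\ell^1$-norm at most $\prod_{l\ge1}(1+q^l)$.
\end{proof}

\section{The Haagerup inequality}\label{sec:RD}

\subsection{Estimates for $F$-systems}

Fix any $F$-system, and for $\eta\in X$ put
\[
N(\eta)=\sup\{\|u(\xi,\eta)\| : \xi\in F(X),\ \|\xi\|\le1\}.
\]
This is a seminorm on $X$.
By \eqref{eq:mult}, $N(T\eta)\le\|T\|N(\eta)$ for every morphism $T$.

\begin{lem}\label{lem:strip}
If $\zeta$ has weight $\mu$, then $N(\zeta\otimes\eta\otimes\zeta')\le Q_\mu^{1/2}\|\zeta\|\,N(\eta)\,\|\zeta'\|$.
\end{lem}

\begin{proof}
Expand a unit vector as $\xi=\sum_{i,j}\xi_i\otimes\xi_{ij}\otimes\xi'_j$, using orthonormal bases in the outer legs.
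Then
\[
u(\xi,\zeta\otimes\eta\otimes\zeta')=\sum_{i,j}u(\xi_i,\zeta)\,u(\xi_{ij},\eta)\,u(\xi_j',\zeta')
\]
is the product of a row, a matrix and a column.
By \eqref{eq:rowcol}, the row has norm $Q_\mu^{1/2}\|\zeta\|$ and the column has norm $\|\zeta'\|$.
The matrix has norm at most $(\sum_{i,j}\|u(\xi_{ij},\eta)\|^2)^{1/2}\le N(\eta)$.
\end{proof}

Call a dominant weight $\lambda$ \emph{thin} if it vanishes on each factor $SU_q(2)$ and is a multiple of a single fundamental weight on each factor $SU_q(3)$.
The middle part of a normal monomial has thin degree.
For thin $\lambda$, the Pieri rule gives a multiplicity free decomposition
\[
V_\lambda\otimes V_{\bar\lambda}=\bigoplus_\nu V_{\nu+\bar\nu},
\]
where $\nu$ runs over the at most $(1+|\lambda|)^r$ weights such that $\nu$ and $\lambda-\nu$ are dominant.
Let $S_\nu\colon V_{\nu+\bar\nu}\to V_\lambda\otimes V_{\bar\lambda}$ be an isometric morphism.

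\begin{lem}\label{lem:cup}
For unit vectors $\xi\in F(V_\lambda)$ and $\xi'\in F(V_{\bar\lambda})$, we have
$\|F(S_\nu)^*(\xi\otimes\xi')\|\le C\,Q_{\lambda-\nu}^{-1/2}$.
\end{lem}

\begin{proof}
Put $\kappa=\lambda-\nu$ and consider
\[
T=(m\otimes m)(1\otimes R_{V_\kappa}\otimes1)m^*\colon
V_{\nu+\bar\nu}\to V_\nu\otimes V_\kappa\otimes V_{\bar\kappa}\otimes V_{\bar\nu}\to V_\lambda\otimes V_{\bar\lambda}.
\]
This is a scalar multiple of $S_\nu$.
Regard $F(m)^*\xi$ and $F(m)^*\xi'$ as matrices of Hilbert--Schmidt norm $1$.
Contracting them against $F(R_{V_\kappa})=\sum_i\xi_i\otimes\bar\xi_i$ is matrix multiplication.
Hence $\|F(T)^*(\xi\otimes\xi')\|\le1$.

It remains to show $\|T\|\ge C^{-1}Q_\kappa^{1/2}$.
We have
\[
Tv_{\nu+\bar\nu}=\sum_\eta v_\nu (Q^{1/2}\eta)\otimes\bar\eta\, v_{\bar\nu}.
\]
The term with $\eta=v_\kappa$ equals $Q_\kappa^{1/2}\,v_\lambda\otimes\bar v_\kappa v_{\bar\nu}$.
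It is orthogonal to the other terms, whose first legs have lower weight.
Since $\bar v_\kappa$ is a unit lowest weight vector, $\bar v_\kappa v_{\bar\nu}$ is up to a phase a product of sorted monomials, one from each factor.
Its norm is at least $C^{-1}$ by Lemma~\ref{lem:sorted}.
\end{proof}

\begin{thm}\label{thm:oneleg}
For every unit vector $\eta\in V_\lambda$ of weight $\mu$,
\[
N(\eta)\le C(1+|\lambda|)^{2r}\,Q_{\mu-\lambda}^{1/4}.
\]
\end{thm}

\begin{proof}
Let $\eta_-\eta_0\eta_+\in V_\lambda$ be a normal monomial of weight $\mu$, whose three parts have degrees $\lambda_-,\lambda_0,\lambda_+$.
The operator $Q$ acts on these parts by $Q_{\lambda_-}^{-1}$, $1$ and $Q_{\lambda_+}$.
Hence $Q_{\mu-\lambda}=Q_{\lambda_-}^{-2}Q_{\lambda_0}^{-1}$, and Lemma~\ref{lem:strip} gives
\begin{equation}\label{eq:reduce}
N(\eta_-\eta_0\eta_+)\le Q_{\lambda_-}^{-1/2}N(\eta_0)=Q_{\mu-\lambda}^{1/4}\cdot Q_{\lambda_0}^{1/4}N(\eta_0).
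\end{equation}

We first treat vectors $\zeta$ of weight zero in $V_{\nu+\bar\nu}$.
In each factor $SU_q(3)$, a monomial of this degree has as many letters $e$ as letters $f$.
If it has weight zero, then $e_i$ occurs as often as $f_{4-i}$ for each $i$.
If it is also normal, it therefore has no middle letters.
By Proposition~\ref{prop:normal} and \eqref{eq:reduce},
\begin{equation}\label{eq:zero}
N(\zeta)\le C(1+|\nu|)^r\,Q_\nu^{-1/2}\|\zeta\|.
\end{equation}

Next consider the middle part $\eta_0\in V_{\lambda_0}$ of a normal monomial.
Let $x=u(\xi,\eta_0)$ with $\|\xi\|=1$.
Since $Q\eta_0=\eta_0$, formulas \eqref{eq:mult} and \eqref{eq:star} give
\[
xx^*=u(\xi\otimes\bar\xi,\eta_0\otimes\bar\eta_0)
=\sum_\nu u\bigl(F(S_\nu)^*(\xi\otimes\bar\xi),\,S_\nu^*(\eta_0\otimes\bar\eta_0)\bigr).
\]
The vectors $S_\nu^*(\eta_0\otimes\bar\eta_0)$ have weight zero and norm at most $1$.
So Lemma~\ref{lem:cup} and \eqref{eq:zero} yield
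\[
\|x\|^2\le C\sum_\nu Q_{\lambda_0-\nu}^{-1/2}\,(1+|\nu|)^r\,Q_\nu^{-1/2}\le C(1+|\lambda_0|)^{2r}Q_{\lambda_0}^{-1/2}.
\]
Thus $Q_{\lambda_0}^{1/4}N(\eta_0)\le C(1+|\lambda_0|)^r$.
Inserting this in \eqref{eq:reduce} and using Proposition~\ref{prop:normal} once more proves the theorem.
\end{proof}

\subsection{Passage to the quantum group}

\begin{thm}\label{thm:RD}
Let $G$ be a compact quantum group of Kac type that is monoidally equivalent to $K_q$.
Then
\[
\|a\|\le C(1+|\lambda|)^{7r+s}\|a\|_2\qquad\text{for all }a\in\cO_\lambda .
\]
Consequently $\wh G$ has rapid decay.
\end{thm}

\begin{proof}
Let $(A,\varphi)$ be the linking algebra.
We use the superscript $c$ for complex conjugate Hilbert spaces and algebras, so that $a\mapsto a^c$ is an antilinear multiplicative map $A\to A^c$.
Let $u'_X\in\cB(F(X),X)\otimes A^c$ be the matrix with entries
\[
(u'_X)_{\eta j}=Q_\mu^{-1/2}\,u(\xi_j,\eta)^c ,
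\]
where $\eta$ runs over an orthonormal basis of weight vectors and $\mu$ is the weight of $\eta$.
By \eqref{eq:star} this is the entrywise conjugate of $u_{\bar X}^*$, so it is unitary.
By \eqref{eq:mult} it is natural in $X$ and multiplicative.
The unitaries $(u_X)_{12}(u'_X)_{13}\in\cB(F(X))\otimes A\otimes A^c$ have the same two properties.
They therefore define a $*$-homomorphism
\[
\theta\colon\cO(G)\to A\otimes A^c,\qquad
\theta(w^X_{ij})=\sum_\eta Q_\mu^{-1/2}\,u(\xi_i,\eta)\otimes u(\xi_j,\eta)^c .
\]
Since $(\varphi\otimes\varphi^c)\theta=h$, we have $\|a\|\le\|\theta(a)\|$.

The defining relations and the coproduct of the quantized enveloping algebra have real coefficients.
Hence $X^c$ is again a representation of $K_q$, the vector $\eta^c$ has the same weight as $\eta$, and $V_\lambda^c\cong V_\lambda$.
Thus $X\boxtimes Y^c\mapsto F(X)\otimes F(Y)^c$ is a fiber functor of Kac type on $\Rep(K_q\times K_q)$.
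The unitaries $u_X\otimes u_Y^c$ form a system $\widetilde u$ for it in $A\otimes A^c$.

Now let $a=\sum a_{ij}w^{V_\lambda}_{ij}$.
The orthogonality relations give $\sum|a_{ij}|^2=d_\lambda\|a\|_2^2$.
With $\xi=\sum\overline{a_{ij}}\,\xi_i\otimes\xi_j^c$, we have
\[
\theta(a)=\sum_\eta Q_\mu^{-1/2}\,\widetilde u(\xi,\eta\otimes\eta^c).
\]
Theorem~\ref{thm:oneleg} for $K_q\times K_q$ bounds the norm of each term by
\[
Q_\mu^{-1/2}\cdot C(1+|\lambda|)^{4r}Q_{\mu-\lambda}^{1/2}\cdot d_\lambda^{1/2}\|a\|_2
=C(1+|\lambda|)^{4r}(d_\lambda/Q_\lambda)^{1/2}\|a\|_2 .
\]
There are $\dim V_\lambda$ terms, so \eqref{eq:dim} gives the inequality.
The number of weights with $|\lambda|\le k$ grows polynomially in $k$, and \eqref{eq:RD} follows.
\end{proof}

For $K_q=SU_q(3)$, the number $q^2+1+q^{-2}=\dim F(V_{\omega_1})$ is an integer greater than $3$.
This bounds $q$ away from $1$, so in this case $C$ is an absolute constant.

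\section{Consequences for the reduced C*-algebra}\label{sec:selfless}

In this section $G$ is a Kac type form of $SU_q(3)$, and $B=C^r(G)$.
The dual of $SU_q(3)$ has central property (T)~\cite{Arano}.
This property depends only on the representation category~\cite{PopaVaes}, and in the Kac case it is equivalent to property (T); see~\cite{Arano,VaesValvekens}.
Thus every $*$-representation of $\cO(G)$ with almost invariant vectors has a nonzero invariant vector.

\subsection{A spectral gap}

\begin{lem}\label{lem:factor}
Every $\cO(G)$-central vector $z\in L^2(G)$ is a scalar.
\end{lem}

\begin{proof}
Call a family of subspaces $H_X\subset F(X)$ \emph{cyclic} if $F(T)H_X\subset H_Y$ for all morphisms $T\colon X\to Y$, and the flip of Hilbert spaces carries $H_{X\otimes Y}$ onto $H_{Y\otimes X}$.
For such a family, let $Z\subset\cA$ be the span of the elements $u(\xi,\eta)$ with $\xi\in H_X$.
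Put
\[
\Ad_Y(a)=u_Y^*(1\otimes a)u_Y\in\cB(Y)\otimes\cA .
\]
By \eqref{eq:star}, the entries of $\Ad_Y(u(\xi,\eta))$ have the form $u(\sum_i\bar\xi_i\otimes\xi\otimes\xi_i,\,\cdot\,)$.
The vector $\sum_i\bar\xi_i\otimes\xi\otimes\xi_i$ is a flip of $F(1\otimes R_Y)\xi$.
Hence $\Ad_Y(Z)\subset\cB(Y)\otimes Z$.

For a tracial functional $\psi$ on $\cO(G)$, the operators $\psi_X=(\id\otimes\psi)(w^X)$ are natural in $X$ and are intertwined by the flips.
So the spectral subspaces of the $|\psi_X|$ for any fixed Borel set form a cyclic family.
Taking $\psi=h$ and the set $\{0\}$ gives $Z=\cA\cap\ker\varphi$.
We conclude that $(\id\otimes\varphi)\Ad_Y(a)=\varphi(a)1$ for all $a\in\cA$.

Now take $\psi=h(z\,\cdot)$ and the set $[\varepsilon,\infty)$, where $\varepsilon>0$.
By the Plancherel formula, $H_{V_\lambda}=0$ for all but finitely many $\lambda$, so $Z$ is finite dimensional.
Give $Z$ the inner product $\varphi(a^*b)$.
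The maps $\eta\otimes a\mapsto\Ad_Y(a)(\eta\otimes1)$ are isometries, hence unitaries, on $Y\otimes Z$.
Their adjoints are natural and multiplicative in $Y$, so they define a $*$-representation of $\cO(SU_q(3))$ on $Z$.
Every finite dimensional $*$-representation of this algebra is a sum of evaluations at points of the maximal torus~\cite{KS}.
Thus $Z$ is the direct sum of the subspaces
\[
Z_\tau=\{a\in Z: ab=\beta_\tau(b)a\text{ for all }b\in\cA\},
\]
and each of them is $\beta$-invariant.

If $z$ is not a scalar, then $H_{V_\lambda}\neq0$ for some $\lambda\ne0$ and small $\varepsilon$.
Some $Z_\tau$ then contains an element $a\ne0$ of weight $\lambda$.
Taking $b=a^*$ shows that $aa^*=c\,a^*a$ with $|c|=1$.
This contradicts \eqref{eq:KMS}, since $Q_\lambda>1$.
\end{proof}

Let $X=\one\oplus V_{\omega_1}\oplus V_{\omega_2}$ and $d=\dim F(X)\ge9$.
Define
\[
\Theta(a)=\frac1d\sum_{i,j}w^X_{ij}\,a\,w^{X*}_{ij}.
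\]
Since $X$ is self-conjugate and $h$ is a trace, $\Theta$ is a self-adjoint contraction on $L^2(G)$.

\begin{lem}\label{lem:gap}
There is $\vartheta\in[7/9,1)$ such that $\|\Theta^k(a)-h(a)1\|_2\le\vartheta^k\|a\|_2$ for all $a$ and $k$.
\end{lem}

\begin{proof}
The formula $\pi(w_{ij})a=\sum_lw_{il}aw_{jl}^*$ defines a $*$-representation of $\cO(G)$ on $L^2(G)\ominus\bC1$.
By Lemma~\ref{lem:factor} it has no nonzero invariant vector.
For a unit vector $a$,
\[
\sum_{i,j}\|\pi(w^X_{ij})a-\delta_{ij}a\|_2^2=2d\,(1-\langle a,\Theta(a)\rangle).
\]
The $w^X_{ij}$ generate $\cO(G)$, so property (T) bounds the spectrum of $\Theta$ on this space away from $1$.
Also $\Theta\ge-1+2/d$, because $X$ contains $\one$.
\end{proof}

\subsection{Selflessness}

Let $x$ be a standard semicircular element that is free from $(B,h)$, and let $B*C^*(x)$ be the reduced free product.
By Robert's results~\cite{Robert}, $(B,h)$ is \emph{selfless} if the diagonal embedding of $B$ in a norm ultrapower extends to a trace preserving embedding of $B*C^*(x)$.
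A selfless tracial C*-algebra is simple and has a unique trace, stable rank one, and strict comparison with respect to that trace.

\begin{thm}\label{thm:selfless}
For every Kac type form $G$ of $SU_q(3)$, the pair $(C^r(G),h)$ is selfless.
In particular, $C^r(G)$ has stable rank one and strict comparison.
\end{thm}

\begin{proof}
Fix $k$ and let $w=w^{X^{\otimes k}}$.
Let $(y_\alpha)$ be the family of all self-adjoint elements
\[
\tfrac12d^{-k/2}(w_{ij}+w_{ij}^*)\qquad\text{and}\qquad\tfrac{\sqrt{-1}}2d^{-k/2}(w_{ij}-w_{ij}^*).
\]
Then $\sum_\alpha y_\alpha ay_\alpha=\Theta^k(a)$, and in particular $\sum_\alpha\|y_\alpha\|_2^2=1$.
As $\dim X=7$, an irreducible representation occurs at most $7^k$ times in $X^{\otimes k}$.
The orthogonality relations therefore give
\begin{equation}\label{eq:cov}
\sum_\alpha|h(y_\alpha b)|^2\le(7/d)^k\|b\|_2^2\le\vartheta^k\|b\|_2^2\qquad(b\in B).
\end{equation}
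Put $x_k=\sum_\alpha t_\alpha y_\alpha$, where the $t_\alpha$ are independent standard real Gaussian variables.
Let $P\ge1$ be an increasing polynomial satisfying \eqref{eq:RD}.
Since $x_k\in\cO_{\le k}$, we have $\bE\|x_k\|^2\le P(k)^2$.

We claim that for contractions $b_1,\dots,b_n\in B$,
\begin{equation}\label{eq:moments}
\bigl|\bE\,h(b_1x_k\cdots b_nx_k)-h(b_1x\cdots b_nx)\bigr|\le(nP(k))^n\,\vartheta^k .
\end{equation}
Both moments vanish for odd $n$, so let $n$ be even.
By Wick's formula, the first is a sum over the at most $n^{n/2}$ pairings of $\{1,\dots,n\}$.
In the term of a given pairing, the two positions of each pair carry the same copy of $x_k$, and different pairs carry independent copies.

Suppose that two pairs cross, and average over their copies first.
We get
\[
\sum_{\alpha,\gamma}h(y_\alpha a_1y_\gamma a_2y_\alpha a_3y_\gamma a_4)
=\sum_\gamma h\bigl(\Theta^k(a_1y_\gamma a_2)\,a_3y_\gamma a_4\bigr),
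\]
where the $a_i$ are products of the $b_j$ and the remaining copies.
By Lemma~\ref{lem:gap} and \eqref{eq:cov}, the absolute value is at most
\[
\sum_\gamma|h(a_1y_\gamma a_2)|\,|h(a_3y_\gamma a_4)|+\vartheta^k\sum_\gamma\|a_1y_\gamma a_2\|_2\|a_3y_\gamma a_4\|_2
\le2\vartheta^k\prod_i\|a_i\| .
\]
Each remaining copy occurs exactly twice.
So the whole term is bounded by $2\vartheta^kP(k)^n$.

A noncrossing pairing has a pair of adjacent positions.
Averaging over its copy replaces $x_kbx_k$ by $\Theta^k(b)$.
Replacing this by $h(b)$ changes the term by at most $\vartheta^kP(k)^n$.
After $n/2$ such steps we reach the term of the same pairing in the moment formula for the free semicircular element $x$~\cite{NicaSpeicher}.
This proves \eqref{eq:moments}.

Now let $p$ be a self-adjoint noncommutative polynomial in one variable with coefficients in $\cO(G)$.
From here on $C$ may depend on $p$ and $P$.
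Expanding $p^{2l}$ and using \eqref{eq:moments}, we get
\[
\bE\,h(p(x_k)^{2l})\le\|p(x)\|^{2l}+(Ckl)^{Cl}\vartheta^k .
\]
Take $l=\lceil\sqrt k\,\rceil$ and $\varepsilon>0$.
For large $k$ the right hand side is at most $(\|p(x)\|+\varepsilon)^{2l}$.
Since $p(x_k)^l\in\cO_{\le Ckl}$, rapid decay gives
\[
\|p(x_k)\|^{2l}\le P(Ckl)^2\,h(p(x_k)^{2l}).
\]
By Markov's inequality, the probability that $\|p(x_k)\|>\|p(x)\|+2\varepsilon$ is at most
\[
P(Ckl)^2\Bigl(\frac{\|p(x)\|+\varepsilon}{\|p(x)\|+2\varepsilon}\Bigr)^{2l},
\]
which is summable in $k$.
Apply the Borel--Cantelli lemma to $p^*p$, for $p$ in the countable $\mathbb{Q}(\sqrt{-1})$-algebra generated by the variable, the $w^X_{ij}$ and their adjoints.
We obtain a realization of the sequence $(x_k)$ with $\limsup_k\|p(x_k)\|\le\|p(x)\|$ for all these $p$.

Thus $x\mapsto(x_k)_k$ extends the diagonal embedding to a unital $*$-homomorphism from $B*C^*(x)$ to an ultrapower of $B$.
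Since $x$ has a diffuse distribution and $B\ne\bC$, the free product is simple and has a unique trace~\cite{Dykema}.
So this homomorphism is injective and trace preserving.
\end{proof}

\section{Examples and $K$-theory}\label{sec:examples}

\subsection{Equiangular lines}

For a function $f\colon\bZ/n\to\bC$, put
\[
S(k,l)=\sum_jf(j)\,\overline{f(j+k)}\,\overline{f(j+l)}\,f(j+k+l).
\]
We call $f$ a \emph{fiducial vector} if $S(k,l)=\delta_{k,0}+\delta_{l,0}$.
Summing $S(k,0)$ over $k$ gives $\|f\|^4=n+1$.
After a Fourier transform in $k$, the condition says that the translates and modulations of $f$ span $n^2$ equiangular lines~\cite{ADF}.

\begin{prop}\label{prop:SIC}
Suppose that all prime factors of $n>1$ are congruent to $1$ modulo $3$, and that a fiducial vector exists on $\bZ/n$.
Define $q\in(0,1)$ by $q+q^{-1}=\sqrt{n+1}$.
Then $SU_q(3)$ has a Kac type form whose fundamental representation has dimension $n$.
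\end{prop}

\begin{proof}
Choose $\zeta\in\bZ/n$ with $\zeta^2+\zeta+1=0$.
Then $1-\zeta$ is a unit, because $(1-\zeta)^2=-3\zeta$.
Let $\Lambda=\{(a,b,c):a+\zeta b+\zeta^2c=0\}$ and $\ell=a+b+c$.
Any two of the four functions $a,b,c,\ell$ are coordinates on $\Lambda$.
Define $E\in(\bC^n)^{\otimes3}$ by $E=f\circ\ell$ on $\Lambda$ and $E=0$ elsewhere.
This tensor is invariant under cyclic permutations.

We claim that the matrices $T_a=(E(a,b,c))_{b,c}$ satisfy
\[
\Tr(T_aT_{a'}^*)=\sqrt{n+1}\,\delta_{a,a'},\qquad
\Tr(T_{a_1}T_{a_2}^*T_{a_3}T_{a_4}^*)=\delta_{a_1,a_2}\delta_{a_3,a_4}+\delta_{a_1,a_4}\delta_{a_2,a_3}.
\]
The first identity is clear.
The second trace is a sum over parallelograms $p,\ p+v,\ p+v+v',\ p+v'$ in $\Lambda$ with $c(v)=b(v')=0$, whose vertices have $a$-coordinates $a_1,\dots,a_4$.
There are none unless $a_1+a_3=a_2+a_4$.
In that case $v$ and $v'$ are determined, and $\ell(p)$ runs over $\bZ/n$.
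The sum is then $S(\ell(v),\ell(v'))=\delta_{a_1,a_2}+\delta_{a_1,a_4}$, which proves the claim.

Together with $n=q^2+1+q^{-2}$, these are the bigon, square and circle relations of Kuperberg's $A_2$ spider~\cite{Kuperberg}, normalized so that the bigon is positive.
Sending the trivalent vertices to $E$ and $E^*$, and the cups to the canonical ones for $\bC^n$, therefore defines a tensor $*$-functor from the spider to Hilbert spaces.
The standard functor from the spider to $\Rep(SU_q(3))$ is full.
The relations evaluate every closed web, so by positivity the two functors have the same kernel.
We obtain a unitary fiber functor on $\Rep(SU_q(3))$ with $\dim F(V_{\omega_1})=n=d_{\omega_1}$.
It is of Kac type because $V_{\omega_1}$ generates the category.
\end{proof}

\begin{eg}
For $n=7$, so that $q=\sqrt2-1$, we recall a fiducial vector from~\cite{Appleby}.
Let $f=(t,z,z,\bar z,z,\bar z,\bar z)$ with $t$ real and $|z|=1$, and put $y=z+\bar z$.
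Since $S(k,l)=S(l,k)=\overline{S(-k,l)}=S(2k,2l)$, it suffices to compute
\begin{align*}
S(0,0)&=t^4+6, & S(1,1)&=t^2+ty+y^4-3y^2,\\
S(1,0)&=2t^2+5, & S(1,2)&=y^2-1+ty(y^2-2).
\end{align*}
For $y^2=1+\sqrt2$ and $t=-\sqrt2\,y$, we get $S(0,0)=2S(1,0)$ and $S(1,1)=S(1,2)=0$.
So a multiple of $f$ is a fiducial vector.
\end{eg}

Exact fiducial vectors are also known for $n=13$ and $19$~\cite{ScottGrassl}, among others.
As reported in~\cite{Varadarajan}, a recent preprint of Radchenko and Wheeler deduces their existence in every dimension.
Granting this, our theorems apply to infinitely many values of $q$.
None of our proofs depends on it.

\subsection{The Baum--Connes problem}

Let $H^\infty(\wh G)$ be the completion of $\cO(G)$ with respect to the Sobolev norms $(\sum_\lambda(1+|\lambda|)^{2k}\|a_\lambda\|_2^2)^{1/2}$, where $a_\lambda$ is the component of $a$ in $\cO_\lambda$.

\begin{cor}\label{cor:K}
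Let $G$ be a Kac type form of $SU_q(3)$.
\begin{enumerate}
\item $H^\infty(\wh G)$ is a dense subalgebra of $C^r(G)$, and the inclusion induces an isomorphism in $K$-theory.
\item Projections over $C^r(G)$ are classified up to equivalence by their $K_0$-classes.
The algebra $C^r(G)$ has a nontrivial projection if and only if $h_*(K_0(C^r(G)))\ne\bZ$.
\end{enumerate}
\end{cor}

\begin{proof}
By~\cite{Vergnioux}, (1) holds for every finitely generated discrete quantum group with rapid decay.
The first claim of (2) follows from stable rank one.
If $h_*$ takes a non-integer value, then some class has trace in $(0,1)$.
By strict comparison this class is represented by a projection in $C^r(G)$.
The converse holds because $h$ is faithful.
\end{proof}

\begin{rem}
For such $G$, the algebra $C^r(G)$ does not lie in the localizing subcategory of $\KK^G$ generated by the trivial actions.
Otherwise Baaj--Skandalis duality would show, as in~\cite{Voigt}, that the map from the universal C*-algebra of $G$ to $C^r(G)$ is an isomorphism in $K$-theory.
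But the Kazhdan projection~\cite{KyedSoltan} lies in its kernel, and the counit shows that its class is nonzero.
So the versions of the property $\gamma=1$ studied in~\cite{Kitamura} fail for $G$ and $\sD(G)$, and the conjecture cannot be reached through them.
By Corollary~\ref{cor:K}, what remains is to compute the $K$-theory of $H^\infty(\wh G)$.
We leave this open.
\end{rem}

\end{document}
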